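\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newcommand{\bbr}{\mathbb{R}}
\newcommand{\bbe}{\mathbb{E}}
\newcommand{\bbp}{\mathbb{P}}
\newcommand{\bone}{\mathbf{1}}
\newcommand{\calf}{\mathcal{F}}
\newcommand{\call}{\mathcal{L}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\Leb}{\mathrm{Leb}}
\newcommand{\pf}{\mathfrak{p}}
\newcommand{\qf}{\mathfrak{q}}
\newcommand{\al}{\alpha}
\newcommand{\La}{\Lambda}
\newcommand{\vp}{\varphi}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}
\numberwithin{equation}{section}

\title{A short proof of the solution formula for\\
Volterra-type Ornstein-Uhlenbeck processes}
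\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Pham and Chong on the
existence, uniqueness and explicit form of Volterra-type Ornstein-Uhlenbeck
processes in space and time. It works under the original hypotheses, which allow
noise without a first moment. The L\'evy basis is written as a random measure
plus a bounded operator from $L^\beta$ to $L^1$. Averaged over an event, this
operator is a measure too, so the solution formula reduces to the associativity
of ordinary convolution. No stochastic Fubini theorem, martingale inequality or
integrability criterion is invoked.
\end{abstract}

\noindent{\em AMS 2010 Subject Classifications:}
primary: 60H20, 60G60; secondary: 60G57, 60H05

\smallskip
\noindent{\em Keywords:} duality, heavy tails, L\'evy basis, resolvent,
stochastic Volterra equation, Volterra-type Ornstein-Uhlenbeck process

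\section{Introduction}

The process studied by Uhlenbeck and Ornstein \cite{UO} in 1930 is tractable
because its defining equation $\dd X(t)=-\lambda X(t)\,\dd t+\dd W(t)$ is solved
by convolving the noise with a fixed kernel. Pham and Chong \cite{PC} showed that
this feature survives in a wide class of space--time models. Their
\emph{Volterra-type Ornstein-Uhlenbeck (VOU) equation} reads
\begin{equation}\label{VOU}
X(t,x)=V(t,x)+\int_0^t\!\int_{\bbr^d}X(t-s,x-y)\,\mu(\dd s,\dd y)
+\int_0^t\!\int_{\bbr^d}g(t-s,x-y)\,\La(\dd s,\dd y),
\end{equation}
or $X=V+\mu*X+g*\La$. Here $\mu$ is a signed measure, $g$ a function, $V$ a given
process and $\La$ a homogeneous L\'evy basis. Their main result,
\cite[Theorem~3.1]{PC}, states that \eqref{VOU} has a unique solution, namely
$X=V-\rho*V+(g-\rho*g)*\La$, where $\rho$ is the resolvent of $\mu$.

The difficulty is that $\La$ is in general not a measure and need not have a
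mean. One has to find a version of $g*\La$ whose paths can be convolved with
$\mu$ and $\rho$, and then to justify
\begin{equation}\label{swap}
\rho*(g*\La)=(\rho*g)*\La.
\end{equation}
The proof in \cite{PC} does so with the integrability criterion of Rajput and
Rosi\'nski \cite{RR} and a lemma for verifying it, the Burkholder-Davis-Gundy
inequalities, space--time extensions of two theorems on weighted convolutions
from \cite{GLS}, and Lebedev's measurability and Fubini theorems for
$L^0$-valued random measures \cite{Lebedev}.

The goal of this note is to prove the same theorem without any of these. Our
argument rests on two observations. First, write $\La=J+N$, where $J$ consists of
the drift and the large jumps. Then $J$ is a measure for almost every outcome,
while $B\mapsto\bbe[\bone_AN(B)]$ is a measure for every event $A$. So for either
part, \eqref{swap} is the associativity of ordinary convolution. Second, the
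absolute convergence that this requires, and the control of the paths of $g*J$,
come from a single deterministic majorant $h$. The only probabilistic input is
the first two moments of Gaussian and Poisson integrals.

Several ingredients are taken from earlier work. From \cite{PC} we keep the plan
of solving \eqref{VOU} path by path and the $\al$-th moment bound for the large
jumps. The series for the resolvent follows \cite{GLS,PC}. Our $L^1$ bound for
$N$ is an elementary case of the estimates in \cite{MR}, and the construction of
a measurable version goes back to Doob \cite{Doob}. Testing against linear
functionals is the classical way to commute an operator with an integral
\cite{Pettis}. The closest results on the interchange are the Fubini theorems of
Barndorff-Nielsen and Basse-O'Connor \cite[Theorem~3.1]{BB} for centered L\'evy
bases and of Rosestolato \cite{Ros}, who already regards the stochastic integral
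as a bounded operator. Both are proved by approximating the integrand with simple
functions. For symmetric pure jump noise, see also \cite{DH}. We use none of
these Fubini theorems.

Section~\ref{prelim} sets up the notation and states two preparatory
propositions. Section~\ref{sol} contains the theorem, together with an example
that our proof covers but the original hypotheses exclude. The probabilistic
arguments are in Section~\ref{proofs} and the deterministic ones in
Appendix~\ref{app}.

\section{Preliminaries}\label{prelim}

Let $S=\bbr_+\times\bbr^d$ and $S_T=[0,T]\times\bbr^d$, with points $u=(t,x)$ and
$v=(s,y)$. Functions and measures on $S$ are Borel and are extended by zero to
negative times. ``Almost everywhere'' (a.e.) refers to Lebesgue measure. We write
$L^p_\loc$ for the functions that belong to $L^p(S_T)$ for every $T$, and
$M_\loc$ for the signed measures with finite total variation on every $S_T$.

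\subsection{L\'evy bases}

On a complete probability space, let $W$ be a Gaussian white noise on $S$. Let
$\pf$ be a Poisson random measure on $S\times\bbr$ with intensity
$\qf=\Leb\otimes\nu$, where $\nu$ is a L\'evy measure, and let $(v_i,z_i)$
enumerate its points with $|z_i|>1$. The \emph{homogeneous L\'evy basis} with
characteristics $(b,\sigma^2,\nu)$ is $\La=J+N$, where, for bounded Borel sets
$B$,
\[
J=b\,\Leb+\sum_i z_i\delta_{v_i},\qquad
N(B)=\sigma W(B)+\int\bone_B(v)\,z\bone_{\{|z|\le1\}}\,(\pf-\qf)(\dd v,\dd z).
\]
A bounded set contains only finitely many $v_i$, so $J$ is almost surely a signed
Radon measure. Throughout, we fix $\al\in(0,1]$ and $\beta\in[1,2]$, with
$\beta=2$ if $\sigma\ne0$, and assume that
\begin{equation}\label{mom}
c_\al:=\int_{|z|>1}|z|^\al\,\nu(\dd z)<\infty,\qquad
c_\beta:=\int_{|z|\le1}|z|^\beta\,\nu(\dd z)<\infty.
\end{equation}

The stochastic integral is defined as in \cite{RR}. A function $f$ is
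\emph{$\La$-integrable} if there are simple functions $f_n\to f$ a.e., each with
bounded support, such that $\int_Bf_n\,\dd\La$ converges in probability for every
Borel set $B$. The limit for $B=S$ does not depend on the sequence and is denoted
by $\int f\,\dd\La$.

\begin{Proposition}\label{noise}
Assume \eqref{mom}.
\begin{enumerate}
\item[(1)] $N$ extends to a bounded linear operator
$N\colon L^\beta(S)\to L^1(\bbp)$.
\item[(2)] If $f\in L^\al(S)\cap L^\beta(S)$, then $\int|f|\,\dd|J|<\infty$
almost surely, $f$ is $\La$-integrable, and
$\int f\,\dd\La=\int f\,\dd J+N(f)$.
\end{enumerate}
\end{Proposition}

\subsection{Deterministic Volterra equations}

For a function $f$ and a signed Radon measure $m$ on $S$, put
\[
f_u(v):=f(u-v)\quad(v\in S),\qquad (f*m)(u)=(m*f)(u):=\int_Sf_u\,\dd m .
\]
Majorants such as $|f|*|m|$ may take the value $+\infty$, and we set $f*m=0$
where $|f|*|m|=\infty$. Under convolution, $M_\loc$ is a commutative algebra
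whose unit is the Dirac measure $\delta$ at the origin. For $\eta\in M_\loc$ and
$p\ge1$, Minkowski's inequality gives
\begin{equation}\label{mink}
\big\||\eta|*|f|\big\|_{L^p(S_T)}\le|\eta|(S_T)\,\|f\|_{L^p(S_T)}.
\end{equation}
In particular, convolution with $\eta$ respects equality a.e. The ordinary Fubini
theorem, applied to $\iint f(u-v-w)\,\eta(\dd v)\,m(\dd w)$, gives
\begin{equation}\label{assoc}
\big(\eta*(f*m)\big)(u)=\big((\eta*f)*m\big)(u)
\quad\text{whenever}\quad\big((|\eta|*|f|)*|m|\big)(u)<\infty.
\end{equation}

A measure $\rho\in M_\loc$ is a \emph{resolvent} of $\mu\in M_\loc$ if
$\rho+\mu=\mu*\rho$. Following \cite{PC}, let $\call(\mu)$ be the space of
functions $L$ such that $\eta*|L|<\infty$ a.e.\ for
$\eta\in\{|\mu|,|\rho|,|\mu|*|\rho|\}$. Let $\calf(\mu)$ be the subspace on which
this also holds for $\eta=|\mu|*|\rho|*|\rho|$. Each list can be replaced by a
single measure. Indeed, set
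\[
r:=\delta+|\rho|,\qquad
\kappa:=|\mu|*r*r=|\mu|+2|\mu|*|\rho|+|\mu|*|\rho|*|\rho|.
\]
The resolvent equation implies $|\rho|\le|\mu|+|\mu|*|\rho|=|\mu|*r\le\kappa$,
and hence
\begin{equation}\label{spaces}
\call(\mu)=\{L\colon|\mu|*r*|L|<\infty\text{ a.e.}\},\qquad
\calf(\mu)=\{F\colon\kappa*|F|<\infty\text{ a.e.}\}.
\end{equation}
Finally, a \emph{weight} is a function $\vp\colon\bbr^d\to(0,\infty)$ with
$\vp(x+y)\le\vp(x)\vp(y)$. It multiplies functions and measures on $S$ through
the space variable.

\begin{Proposition}\label{volterra}
Let $\mu\in M_\loc$ satisfy $|\mu|(\{0\}\times\bbr^d)=0$.
\begin{enumerate}
\item[(1)] There is exactly one resolvent $\rho$. If $\vp\ge1$ is a weight with
$\vp\mu\in M_\loc$, then $\vp\rho\in M_\loc$.
\item[(2)] If $F\in\calf(\mu)$, then $X=F-\rho*F$ belongs to $\call(\mu)$ and
satisfies $X=F+\mu*X$ a.e. Every solution in $\call(\mu)$ equals $X$ a.e.
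\end{enumerate}
\end{Proposition}

\section{Solution to the VOU equation}\label{sol}

We can now state \cite[Theorem~3.1]{PC}. As there, a process solves \eqref{VOU}
if almost all of its paths satisfy the equation a.e. Two processes are
\emph{versions} of each other if they agree almost surely at every point of $S$.

\begin{Theorem}[Pham and Chong]\label{main}
Let $\La$ satisfy \eqref{mom}, let $g\in L^\al_\loc\cap L^\beta_\loc$, and let
$\mu\in M_\loc$ satisfy $|\mu|(\{0\}\times\bbr^d)=0$, with resolvent $\rho$. If
$\al<1$, assume also that there is a weight $\vp$ with
\begin{equation}\label{weight}
\vp^{-\al}\in L^1(\bbr^d),\qquad\vp\,(|\mu|*|g|)\in L^\infty_\loc,\qquad
\vp\mu\in M_\loc.
\end{equation}
Then the following statements hold.
\begin{enumerate}
\item[(1)] The process $(g*\La)(u):=\int g_u\,\dd\La$ is well defined and has a
measurable version $Y$ with almost all paths in $\calf(\mu)$.
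\item[(2)] For this version and every measurable process $V$ with almost all
paths in $\calf(\mu)$, Equation~\eqref{VOU} has a measurable solution $X$ with
almost all paths in $\call(\mu)$. It is a version of
\begin{equation}\label{formula}
V-\rho*V+(g-\rho*g)*\La.
\end{equation}
\item[(3)] If $\tilde X$ is another solution with almost all paths in
$\call(\mu)$, then, almost surely, $\tilde X=X$ a.e.
\end{enumerate}
\end{Theorem}

\begin{Remark}\label{rem}\leavevmode
\begin{enumerate}
\item[(1)] In \cite{PC} the condition at time zero is written
$\mu(\{0\}\times\bbr^d)=0$, but it is used in the total variation sense, in the
construction of $\rho$. This is how it must be read. For $d=1$, the measure
$\mu=\frac12(\delta_{(0,0)}-\delta_{(0,1)})$ has total mass zero, yet the bounded
function $L(t,x)=\cos(\pi x)$ satisfies $L=\mu*L$, so $\mu$ has no resolvent.
\item[(2)] Our proof uses \eqref{weight} only to show that
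$\kappa*|g|\in L^\al_\loc$. The theorem therefore holds under this weaker
assumption.
\item[(3)] The limit theorem \cite[Theorem~3.3]{PC} is a separate result that
starts from \eqref{formula}, and we do not reprove it. Its last assertion, that
$X$ is stationary when
$V(t,x)=\int_{-\infty}^0\int g(t-s,x-y)\,\La(\dd s,\dd y)$, fails as stated in
the arXiv version. For $d=1$, $\La=W$, $\mu=-\Leb_{\bbr_+}\otimes\delta_0$ and
$g(t,x)=\ee^{-t}\bone_{[0,1]}(x)$, the variance of \eqref{formula} is
$\frac12(1-t)^2\ee^{-2t}+\int_0^t(1-s)^2\ee^{-2s}\,\dd s$. This equals $1/2$ at
$t=0$ and tends to $1/4$.
\end{enumerate}
\end{Remark}

\begin{Example}[Cauchy drift and heavy-tailed noise]
Let $d=1$, $\al\in(1/2,1)$ and $g(t,x)=\ee^{-|x|}$. As in
\cite[Example~4.7]{PC}, let $\mu(\dd t,\dd x)=-f(x)\,\dd t\,\dd x$ with
$f(x)=1/(\pi(1+x^2))$. No weight satisfies \eqref{weight}, since H\"older's
inequality would then make $f^{\al/(1+\al)}$ integrable. Take instead
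$\vp(x)=(1+|x|)^a$ with $1/\al-1<a<1$. Then $\vp\kappa\in M_\loc$ by
Proposition~\ref{volterra}(1), so
$\vp\,(\kappa*|g|)\le(\vp\kappa)*(\vp|g|)\in L^1_\loc$. Because
$\vp^{-\al/(1-\al)}\in L^1(\bbr)$, H\"older's inequality yields
$\kappa*|g|\in L^\al_\loc$, and Remark~\ref{rem}(2) applies.
\end{Example}

\section{Proofs}\label{proofs}

\begin{proof}[Proof of Proposition~\ref{noise}]
(1) Let $f$ be simple with $\|f\|_\beta=1$, and put
$H(v,z)=f(v)z\bone_{\{|z|\le1\}}$, so that $\int|H|^\beta\,\dd\qf=c_\beta$. Split
$H$ according to whether $|H|\le1$. The isometries for $W$ and $\pf-\qf$ and the
first moment formula for $\pf$ give
\[
\bbe|N(f)|\le\sigma\|f\|_2+\Big(\int_{|H|\le1}H^2\,\dd\qf\Big)^{1/2}
+2\int_{|H|>1}|H|\,\dd\qf\le\sigma+\sqrt{c_\beta}+2c_\beta .
\]
The claim follows by homogeneity and density.

(2) We have $f\in L^1(S)$ because $|f|\le|f|^\al+|f|^\beta$. Since
$a\mapsto a^\al$ is subadditive,
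\[
\bbe\Big[\Big(\sum_i|z_if(v_i)|\Big)^\al\Big]
\le\bbe\Big[\sum_i|z_if(v_i)|^\al\Big]=c_\al\int_S|f|^\al\,\dd v<\infty.
\]
Hence $\int|f|\,\dd|J|<\infty$ almost surely, even if $f$ is infinite on a null
set. Now choose simple functions $f_n\to f$ pointwise with $|f_n|\le|f|$. By
dominated convergence and part (1), $\int_Bf_n\,\dd\La$ converges in probability
to $\int_Bf\,\dd J+N(\bone_Bf)$ for every Borel set $B$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
\textbf{Step 1: The majorant.} We claim that
\begin{equation}\label{major}
h:=\kappa*|g|\in L^\al_\loc\cap L^\beta_\loc .
\end{equation}
As $g\in L^1_\loc\cap L^\beta_\loc$, the same is true of $h$ by \eqref{mink}.
This settles the case $\al=1$. If $\al<1$, integrating
$\vp(x+y)^{-\al}\ge\vp(x)^{-\al}\vp(y)^{-\al}$ over $y$ shows that $\vp\ge1$.
So $\vp r\in M_\loc$ by Proposition~\ref{volterra}(1). By submultiplicativity,
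\[
\vp h\le(\vp r)*(\vp r)*\big(\vp\,(|\mu|*|g|)\big),
\]
which belongs to $L^\infty_\loc$ by \eqref{weight} and \eqref{mink}. Since
$\vp^{-\al}$ is integrable, \eqref{major} follows.

Note that $|\rho*g|\le|\rho|*|g|\le h$, and that
$\|f_u\|_{L^p(S)}=\|f\|_{L^p(S_t)}$ for $u=(t,x)$. Thus
Proposition~\ref{noise}(2) applies to $g_u$, $(\rho*g)_u$ and $h_u$ for every
$u\in S$.

\medskip\noindent
\textbf{Step 2: The version.} The map $u\mapsto g_u\in L^\beta(S)$ is continuous,
because translations are. Fix a dense sequence in $S$, and let $\pi_n(u)$ be its
first member $w$ with $\|g_w-g_u\|_\beta<2^{-n}$. Each $\pi_n$ is Borel and takes
countably many values. Hence
\[
Z(u):=\lim_{n\to\infty}N(g_{\pi_n(u)})\qquad
\text{(and $0$ if there is no finite limit)}
\]
is a measurable process. The errors $\bbe|N(g_{\pi_n(u)})-N(g_u)|$ are summable,
so $Z(u)=N(g_u)$ almost surely for every $u$. Therefore $Y:=g*J+Z$ is a
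measurable version of $g*\La$. For every $u=(t,x)$, Tonelli's theorem and
Proposition~\ref{noise} give
\begin{equation}\label{finite}
(\kappa*|g*J|)(u)\le(h*|J|)(u)<\infty\ \text{ a.s.},\qquad
\bbe\big[(\kappa*|Z|)(u)\big]\le\|N\|\,\kappa(S_t)\,\|g\|_{L^\beta(S_t)}<\infty.
\end{equation}
By Tonelli's theorem again, almost surely $\kappa*|Y|<\infty$ a.e. In view of
\eqref{spaces}, this proves (1).

\medskip\noindent
\textbf{Step 3: The interchange.} Fix $u\in S$. By \eqref{assoc},
\begin{equation}\label{key}
\big(\rho*(g*m)\big)(u)=\big((\rho*g)*m\big)(u)
\quad\text{for every $m$ with }(h*|m|)(u)<\infty.
\end{equation}
By \eqref{finite}, we may almost surely take $m=J$.

Next, let $A$ be an event. The functional $f\mapsto\bbe[\bone_AN(f)]$ is bounded
on $L^\beta(S)$. By the Riesz representation theorem it equals
$f\mapsto\int f\,\dd m_A$, where the deterministic measure $m_A$ has a density in
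$L^{\beta'}(S)$, $1/\beta+1/\beta'=1$. In particular,
$\bbe[\bone_AZ(w)]=(g*m_A)(w)$ for every $w$. Moreover, $(h*|m_A|)(u)<\infty$ by
H\"older's inequality, so we may also take $m=m_A$ in \eqref{key}. This yields
\[
\bbe\big[\bone_A(\rho*Z)(u)\big]=\big(\rho*(g*m_A)\big)(u)
=\big((\rho*g)*m_A\big)(u)=\bbe\big[\bone_AN((\rho*g)_u)\big],
\]
where the first equality is the ordinary Fubini theorem, justified by
\eqref{finite}. Since $A$ is arbitrary, $(\rho*Z)(u)=N((\rho*g)_u)$ almost
surely. Adding the identity for $J$, we obtain
\begin{equation}\label{done}
(\rho*Y)(u)=\big((\rho*g)*\La\big)(u)\quad\text{almost surely.}
\end{equation}

\medskip\noindent
\textbf{Step 4: Conclusion.} The process $X:=(V-\rho*V)+(Y-\rho*Y)$ is
measurable, and it is a version of \eqref{formula} by \eqref{done}. Almost
surely, $F:=V+Y$ belongs to $\calf(\mu)$ and $X=F-\rho*F$ a.e.
Proposition~\ref{volterra}(2), applied to each such path, gives (2) and (3).
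\end{proof}

\appendix
\section{Proof of Proposition~\ref{volterra}}\label{app}

\begin{proof}
(1) Let $\vp\ge1$ be a weight with $\vp\mu\in M_\loc$; the choice $\vp\equiv1$ is
always possible. For $T,\lambda>0$ put
\[
\|\eta\|:=\int_{S_T}\ee^{-\lambda t}\vp(x)\,|\eta|(\dd t,\dd x).
\]
Then $\|\eta_1*\eta_2\|\le\|\eta_1\|\,\|\eta_2\|$. Since $|\mu|$ has no mass at
time zero, dominated convergence gives $\|\mu\|<1$ for large $\lambda$. As $T$ is
arbitrary, the series $\rho:=-\sum_{n\ge1}\mu^{*n}$ converges in total variation
on every $S_T$, and $\vp\rho\in M_\loc$. Termwise convolution gives
$\mu*\rho=\rho+\mu$. This equation says that $\delta-\rho$ is the inverse of
$\delta-\mu$ in $M_\loc$, so $\rho$ is unique.

(2) We have $|X|\le r*|F|$, hence $|\mu|*r*|X|\le\kappa*|F|$, and
$X\in\call(\mu)$ by \eqref{spaces}. For every $L\in\call(\mu)$, Fubini's theorem
gives
\[
\mu*(\rho*L)=\rho*(\mu*L)=(\mu*\rho)*L=\mu*L+\rho*L\quad\text{a.e.},
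\]
with all integrals absolutely convergent. Taking $L=F$ yields
$\mu*X=-\rho*F=X-F$ a.e. Conversely, if $L\in\call(\mu)$ satisfies $F=L-\mu*L$
a.e., the same identity yields $\rho*F=-\mu*L$ a.e. Thus
$L=F+\mu*L=F-\rho*F$ a.e.
\end{proof}

\end{document}
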